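\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\def\GL{\operatorname{GL}}
\def\B{\mathbf{B}}
\def\E{\mathbf{E}}
\def\G{\mathbf{G}}
\def\P{\mathbf{P}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\H{\mathcal{H}}

\begin{document}
\title[Representations of braid groups on surfaces]
{The extension problem for representations of braid groups on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Burau and Lawrence--Krammer--Bigelow representations
extend to linear representations of the braid group on a surface with
boundary. They always do in genus at most one, and in higher genus they do
exactly at roots of unity. The obstruction is that, in genus at least two, a
half twist is quasi-unipotent in every linear representation. Consequently
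these braid groups are not linear in positive characteristic, do not embed in
unitary groups, and are not CAT(0).
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

\subsection{Braid groups on surfaces}

Fox and Neuwirth \cite{FoxN} observed that the braid groups of Artin
\cite{Art} are the fundamental groups of the spaces of finite subsets of a
disc, and the same definition makes sense on any surface. The resulting groups
fit into the fibrations of Fadell and Neuwirth \cite{FN}, were placed inside
mapping class groups by Birman \cite{Bir}, and have presentations that add
generators and relations for the handles to those of Artin \cite{Bel}. Much of
the classical theory therefore carries over to surfaces. This article shows
that the theory of linear representations changes sharply at genus two.

Let $\Sigma=\Sigma(g,p)$ be a compact, connected, oriented surface of genus
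$g$ with $p$ boundary components, and let $n\ge2$. Fix a closed disc $D$ in
the interior of $\Sigma$, identified with a round disc about $0$ in $\C$, and
interior points $z_1^0,\dots,z_n^0$ of $D$ lying in this order on a diameter.
We use the following configuration spaces.
\begin{itemize}
\item $P_n(\Sigma)$ and $B_n(\Sigma)$ are the spaces of ordered and unordered
$n$-tuples of distinct interior points of $\Sigma$.
\item $B_{n;k}(\Sigma)$ is the space of pairs
$(\{z_1,\dots,z_n\},\{w_1,\dots,w_k\})$ in which the first set belongs to
$B_n(\Sigma)$ and the second is a $k$-element subset of its complement in
$\Sigma$.
\item $B_{n,k}(\Sigma)$ is the fiber over $\{z_1^0,\dots,z_n^0\}$ of the
bundle $B_{n;k}(\Sigma)\to B_n(\Sigma)$.
\end{itemize}
Their fundamental groups are written in boldface, with base points chosen in
$D$. Thus $\B_n(\Sigma)$ is the \emph{braid group on $\Sigma$} and
$\P_n(\Sigma)$ is the pure braid group. The \emph{classical} braid group
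$\B_n(D)$ is generated by the half twists $\sigma_1,\dots,\sigma_{n-1}$, and
it embeds in $\B_n(\Sigma)$ unless $\Sigma$ is a sphere \cite{PR}.

If a disc in $\Sigma$ contains $m\ge2$ of the base points, none of them on its
boundary, then rotating it through $2\pi$ defines a braid that we call a
\emph{disc twist}. It is conjugate in $\B_n(\Sigma)$ to
$$\Delta_m^2=(\sigma_1\cdots\sigma_{m-1})^m .$$
A \emph{disc multitwist} is a product of powers of the twists in discs whose
boundaries are pairwise disjoint. The factors of such a product commute.

\subsection{Representations of braid groups}

For every $k\ge1$, Lawrence \cite{Law} obtained a representation of $\B_n(D)$
from the homology of configuration spaces. In the form given to it by Bigelow
\cite{Big2}, it is a homomorphism
$$\Phi_k:\B_n(D)\to
\GL\left(\tbinom{n+k-2}{k},\Z[q^{\pm1},t^{\pm1}]\right).$$
The variable $t$ does not occur in $\Phi_1$, which is the Burau
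representation, and $\Phi_2$ is the Lawrence--Krammer--Bigelow representation.
Bigelow \cite{Big1} and Krammer \cite{Kra} proved that $\Phi_2$ is faithful,
each by isolating an extreme power of a variable. So the natural first step
toward the linearity of $\B_n(\Sigma)$ is to extend $\Phi_k$, together with
its variables, to $\B_n(\Sigma)$.

An and Ko \cite{AK} took up this problem for surfaces with boundary. They
showed that a direct imitation of the construction forces $q=1$ in every
positive genus. They then built an extension over the group ring of a
Heisenberg group, in which $q$ and $t^2$ are commutators. Bellingeri, Godelle
and Guaschi \cite{BGG} explained this group through the lower central series
and proved the negative result under fewer hypotheses. Heisenberg coefficients
have since become a standard tool for surface braid groups and mapping class
groups \cite{BPS,DM,PS}. They yield finite-dimensional representations over a
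field only when the variables are sent to roots of unity. The negative results
in \cite{AK,BGG}, however, concern one construction. They leave open whether
$\Phi_k$ is contained in some larger linear representation of $\B_n(\Sigma)$.

We answer this question. Let $\Sigma$ have nonempty boundary and let $n\ge3$.
Then \emph{$\Phi_k$ extends to a finitely generated module over a commutative
ring if and only if $g\le1$. For $g\ge2$, a specialization of $\Phi_k$ occurs
in a finite-dimensional representation of $\B_n(\Sigma)$ if and only if its
parameters are roots of unity} (see Theorem~\ref{thm:extension}). Moreover,
for $g\ge2$ any finite-dimensional extension over a skew field must make
powers of $q$ and $t$ into products of commutators. So this feature of the
coefficients of An and Ko is unavoidable, however an extension is constructed.

In \S2 we review $\Phi_k$ and construct the extensions that do exist (see
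Theorem~\ref{thm:existence}). In \S3 we prove our main result, which applies
to all representations: \emph{if $g\ge2$ and $n\ge2$, then the eigenvalues of
a half twist are roots of unity in every finite-dimensional representation of
$\B_n(\Sigma)$, over any field.} The same holds for all disc multitwists and
for subgroups of finite index (see Theorem~\ref{thm:main}).

The use of centralizers to constrain translation lengths goes back to Gersten
\cite{Ger}, Kapovich and Leeb \cite{KL} and Bridson \cite{Bri}. Its linear
counterpart, which takes determinants on eigenspaces, appears in the work of
Aramayona and Souto \cite{AS}, Button \cite{But} and Douba \cite{Dou}, and we
borrow it. These ideas show that Dehn twists in mapping class groups of genus
at least three are quasi-unipotent, because they have finite order in the
abelianizations of their centralizers. The same reasoning handles braid groups
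on closed surfaces of genus at least two, whose unit tangent bundles have
nonzero Euler class. It fails for a surface with boundary, where that bundle
is trivial. Our new step is an identity involving several centralizers at
once. It forces a winding number of nonseparating curves to depend only on
their homology classes, which is impossible from genus two on unless a certain
sum of squares vanishes.

In \S4 we deduce that, for $g\ge2$, the group $\B_n(\Sigma)$ is not linear in
positive characteristic, has no faithful finite-dimensional unitary
representation, and is not CAT(0) (see Corollary~\ref{cor:nonlinear}). We also
show that the main result is optimal, in that it finds all braids that are
quasi-unipotent in every representation (see
Theorem~\ref{thm:classification}).

We do not decide whether $\B_n(\Sigma)$ is linear in characteristic zero. The
corresponding question for mapping class groups of genus at least three is
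also open; see \cite{Bre}. Our results show that a faithful representation,
if there is one, cannot contain the generic Burau or
Lawrence--Krammer--Bigelow representation.

\section{Homology linear representations}

In this section $k\ge1$, and $\Sigma$ has exactly one boundary component
unless we say otherwise.

\subsection{Homology with local coefficients}

Let $R$ be a commutative ring and let $V$ be a free $R$-module of finite rank
on which $\B_{n;k}(\Sigma)$ acts linearly. We regard $V$ as a local system on
$B_{n;k}(\Sigma)$ and consider the Borel--Moore homology of the fiber,
$$\H(\Sigma;V)=H_k^{BM}(B_{n,k}(\Sigma);V).$$
The monodromy of the bundle $B_{n;k}(\Sigma)\to B_n(\Sigma)$ makes
$\H(\Sigma;V)$ a representation of $\B_n(\Sigma)$. Explicitly, one extends a
braid to an isotopy of $\Sigma$ and carries a cycle and its coefficients along
that isotopy.

The next lemma is due to Bigelow \cite{Big2} and to An and Ko
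\cite[Lemma~3.3]{AK} for the local systems that they consider. We need it for
arbitrary $V$, so we include a proof.

\begin{lem}\label{lem:basis}
The module $\H(\Sigma;V)$ is the direct sum of $\binom{2g+n+k-2}{k}$ copies of
$V$. The inclusion of $D$ induces an injection $\H(D;V)\to\H(\Sigma;V)$ that
commutes with the action of $\B_n(D)$.
\end{lem}
\begin{proof}
Let $\gamma_j$ be the segment from $z_j^0$ to $z_{j+1}^0$ and put
$\Gamma_D=\gamma_1\cup\dots\cup\gamma_{n-1}$. Add $2g$ loops at $z_1^0$ to
obtain an embedded graph $\Gamma$ with
$\Sigma-\Gamma\cong S^1\times[0,\infty)$. Let $F_j$ be the closed subset of
$B_{n,k}(\Sigma)$ where at most $j$ points lie outside $\Gamma$. Then
$F_j-F_{j-1}$ is the product of a configuration space of $k-j$ points in the
open edges of $\Gamma$ with a configuration space of $j$ points in
$S^1\times[0,\infty)$. For $j\ge1$, translating the lowest of the $j$ points to
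height zero identifies $F_j-F_{j-1}$ with a space of the form
$Y\times[0,\infty)$. Its Borel--Moore homology vanishes for every local
system. By the exact sequences of the pairs $(F_j,F_{j-1})$, the inclusion of
$F_0$ in $B_{n,k}(\Sigma)$ induces an isomorphism on Borel--Moore homology.

The space $F_0$ is a disjoint union of open $k$-cells, one for each way of
distributing $k$ points among the $2g+n-1$ edges. This proves the first
assertion. The same argument applies to $D$ and $\Gamma_D$, and the cells for
$\Gamma_D$ are among those for $\Gamma$. Hence the closed embedding
$B_{n,k}(D)\to B_{n,k}(\Sigma)$ induces an injection. It is equivariant since
a classical braid extends to an isotopy supported in $D$.
\end{proof}

Let $G_D$ be the free abelian group on $q$ and $t$ if $k\ge2$, and on $q$
alone if $k=1$. In the latter case we put $t=1$. Define
$\psi_D:\B_{n;k}(D)\to G_D$ by sending a loop to $q^at^b$, where $a$ and $b$
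are the winding numbers along it of
\begin{equation}\label{eq:winding}
\prod_{i,j}(w_i-z_j)\qquad\mbox{and}\qquad\prod_{i<j}(w_i-w_j)^2 .
\end{equation}
Then $\Phi_k$ is the representation $\H(D;\Z[G_D])$, where parallel transport
is multiplication by $\psi_D$. Given units $q_0,t_0$ of $R$, with $t_0=1$ if
$k=1$, substitution turns $\psi_D$ into a character
$\psi:\B_{n;k}(D)\to R^*$. We write $\Phi_k(q_0,t_0)$ for the representation
$\H(D;\psi)$. By Lemma~\ref{lem:basis}, its matrices are obtained from those
of $\Phi_k$ by the same substitution.

\begin{lem}\label{lem:eigenvector}
There is a basis element $v$ of $\H(D;\Z[G_D])$ such that
$$\Phi_k(\Delta_m^2)\,v=q^{mk}t^{k(k-1)}v\qquad\mbox{for }2\le m\le n.$$
\end{lem}
\begin{proof}
Let $v$ be the class of the cell in which all $k$ points lie on $\gamma_1$.
Represent $\Delta_m^2$ by an isotopy that rotates a round disc containing
$z_1^0,\dots,z_m^0$ rigidly through $2\pi$ and fixes the other base points.
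Each point of the cell returns to its position. Along its track the two
functions in \eqref{eq:winding} have winding numbers $mk$ and $k(k-1)$.
\end{proof}

We use the notion of extension introduced in \cite[Definition~2.2]{AK}.

\begin{defn}\label{defn:extension}
Let $R$ be a ring, not necessarily commutative, that contains $\Z[G_D]$. An
$R$-module $M$ with an $R$-linear action of $\B_n(\Sigma)$ is an
\emph{extension} of $\Phi_k$ if it has a $\B_n(D)$-invariant
$\Z[G_D]$-submodule on which $\B_n(D)$ acts by a representation isomorphic to
$\Phi_k$. We call the extension \emph{linear} if $R$ is commutative and $M$ is
finitely generated.
\end{defn}

\subsection{Extensions in genus one and at roots of unity}

In general the character $\psi$ does not extend to $\B_{n;k}(\Sigma)$, and
this is the difficulty found in \cite{AK,BGG}. It is enough, however, to
extend it to a subgroup of finite index.

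\begin{lem}\label{lem:character}
Suppose that $g\le1$, or that $q_0$ and $t_0$ have finite order. Then $\psi$
extends to a character of a subgroup $\E$ of finite index in
$\B_{n;k}(\Sigma)$ that contains $\B_{n;k}(D)$.
\end{lem}
\begin{proof}
There is nothing to prove for $g=0$. Let $g=1$. Embed $\Sigma$ in a torus
$\C/\Lambda$ so that $D$ is included by its complex coordinate, where the
lattice $\Lambda$ meets the disc $2D$ only at $0$. Let $\wp$ be the
Weierstrass function of the lattice $2\Lambda$, choose
$\lambda\in\Lambda-2\Lambda$, and put
$$f(u)=\frac{\wp(u)-\wp(\lambda)}{\wp'(u)}.$$
This function is odd, has a simple zero at $0$, and has all its zeros and
poles in $\Lambda$. Let $Y\to B_{n;k}(\Sigma)$ be the finite covering whose
points are configurations together with a lift of each of their $n+k$ points
to $\C/2\Lambda$. The formulas
$$\prod_{i,j}f(w_i-z_j)\qquad\mbox{and}\qquad\prod_{i<j}f(w_i-w_j)^2$$
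define continuous maps $Y\to\C^*$. Lifting $D$ by its coordinate lifts
$B_{n;k}(D)$ to $Y$. On $2D$ we have $f(u)=ue^{h(u)}$ with $h$ holomorphic and
even. So along loops in $B_{n;k}(D)$ the two maps have the same winding
numbers as the functions in \eqref{eq:winding}. We take for $\E$ the
fundamental group of the component of $Y$ that contains this lift, and define
the character by these two winding numbers.

Now let $g$ be arbitrary and $q_0^N=t_0^N=1$ with $N\ge1$. An and Ko
\cite[\S3.1]{AK} extend $\psi_D$ to a homomorphism from $\B_{n;k}(\Sigma)$ to
a group $H_\Sigma$ that is a central extension of $\Z^{4g}$ by $G_D$. Divide
$H_\Sigma$ by $q^N$ and $t^N$. In the quotient, the $N$th powers of lifts of a
basis of $\Z^{4g}$ are central. They generate a free abelian group $A$ that
meets the image $\bar G_D$ of $G_D$ trivially, and $\bar G_D\times A$ has
finite index. Let $\E$ be its preimage, and use the character that sends $q$
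to $q_0$, $t$ to $t_0$ and $A$ to $1$.
\end{proof}

\begin{thm}\label{thm:existence}
Let $\Sigma$ have genus $g$ and nonempty boundary, and let $q_0,t_0$ be units
of a commutative ring $R$. Suppose that $g\le1$, or that $q_0$ and $t_0$ have
finite order. Then $\B_n(\Sigma)$ has a representation on a free $R$-module of
finite rank whose restriction to $\B_n(D)$ contains $\Phi_k(q_0,t_0)$ as a
submodule.
\end{thm}
\begin{proof}
Capping boundary components with discs gives a homomorphism
$\B_n(\Sigma)\to\B_n(\Sigma(g,1))$ that is the identity on $\B_n(D)$. So we
may assume that there is one boundary component. Let $V$ be the representation
of $\B_{n;k}(\Sigma)$ induced from the character of Lemma~\ref{lem:character}.
It is free of finite rank, and its restriction to $\B_{n;k}(D)$ has $\psi$ as
a direct summand. Hence $\H(D;\psi)$ is a direct summand of $\H(D;V)$. By
Lemma~\ref{lem:basis}, $\H(\Sigma;V)$ is the required representation.
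\end{proof}

At roots of unity this is essentially a specialization of the construction in
\cite{AK}. For the generic Burau representation in genus one, an extension is
also provided by the finite-dimensional modules of double affine Hecke
algebras \cite{Obl}.

\section{An obstruction in higher genus}

We now show that Theorem~\ref{thm:existence} lists all the extensions there
are. The only information we take from a representation is a quadratic
invariant of commuting elements.

\subsection{Pairings on commuting elements}

\begin{defn}
A \emph{pairing} on a group $G$ assigns a real number $\langle u,v\rangle$ to
each pair of commuting elements of $G$ so that
\begin{itemize}
\item[(P1)] $\langle u,v\rangle=\langle v,u\rangle$;
\item[(P2)] $\langle huh^{-1},hvh^{-1}\rangle=\langle u,v\rangle$ for all
$h\in G$;
\item[(P3)] $v\mapsto\langle u,v\rangle$ is a homomorphism from the
centralizer of $u$ to $\R$;
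\item[(P4)] $\langle u,u\rangle\ge0$.
\end{itemize}
An element $u$ is \emph{null} if $\langle u,u\rangle=0$.
\end{defn}

Pairings pull back along homomorphisms. On an abelian subgroup a pairing is a
positive semidefinite symmetric biadditive form. Hence a product of commuting
null elements is null, and so is any element that has a null nonzero power.

Our first source of pairings is linear algebra. Let $K$ be a skew field and
$W$ a finite-dimensional left vector space over $K$. An \emph{eigenvalue} of
$u\in\GL(W)$ is an element $\lambda\in K^*$ with $u(v)=\lambda v$ for some
$v\ne0$. The Dieudonn\'e determinant \cite[Chapter~IV]{ArtGA} is a
homomorphism $\det:\GL(W)\to K^*/[K^*,K^*]$. It is multiplicative over an
invariant subspace and its quotient, and on a line it is the class of the
eigenvalue. For commutative $K$ it is the usual determinant.

\begin{lem}\label{lem:linear}
For every homomorphism $\nu:K^*\to\R$ there is a pairing on $\GL(W)$ such that
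$\langle u,u\rangle\ge\nu(\lambda)^2$ whenever $\lambda$ is an eigenvalue of
$u$.
\end{lem}
\begin{proof}
For a nonzero $u$-invariant subquotient $W'$ of $W$, put
$$d(u,W')=\nu(\det u|_{W'}),\qquad \mu(u,W')=d(u,W')/\dim W'.$$
Given commuting $u$ and $v$, choose a composition series of $W$ by subspaces
invariant under both, with factors $W_1,\dots,W_r$. Define
$$\langle u,v\rangle=\sum_{i=1}^r\dim W_i\cdot\mu(u,W_i)\,\mu(v,W_i).$$
By the Jordan--H\"older theorem this does not depend on the series. Properties
(P1), (P2) and (P4) are clear. The inequality follows by starting the series
with the line spanned by an eigenvector.

To prove (P3), let $C$ be the centralizer of $u$, and choose a composition
series of $W$ under $C$, with factors $V_j$. Let $U_j$ be a minimal nonzero
$u$-invariant subspace of $V_j$. Its translates under $C$ span $V_j$, and each
is isomorphic to $U_j$ as a space with the operator $u$. So all composition
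factors of $V_j$ under $u$ are isomorphic to $U_j$. Therefore $\mu(u,W')$ has
the same value $\mu_j$ for all nonzero $u$-invariant subquotients $W'$ of
$V_j$. For $v\in C$ we may compute $\langle u,v\rangle$ from a refinement of
this series, and we obtain
$$\langle u,v\rangle=\sum_j\mu_j\,d(v,V_j).$$
This is additive in $v$.
\end{proof}

The second source is nonpositive curvature. We write
$\ell(u)=\inf_xd(x,ux)$ for the translation length of an isometry, and recall
that $u$ is \emph{semisimple} if the infimum is attained.

\begin{lem}\label{lem:cat0}
If $G$ acts by semisimple isometries on a complete CAT(0) space, then
$\langle u,v\rangle=\frac12\left(\ell(uv)^2-\ell(u)^2-\ell(v)^2\right)$ is a
pairing on $G$, and $\langle u,u\rangle=\ell(u)^2$.
\end{lem}
\begin{proof}
Since $\ell(u^2)=2\ell(u)$, only (P3) needs proof. The centralizer of $u$
preserves the set of points of minimal displacement of $u$, and translation
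lengths can be computed on this closed convex set \cite[II.6.2]{BH}. If
$\ell(u)=0$, then $u$ acts trivially there and $\langle u,v\rangle=0$.
Otherwise the set splits as $Y\times\R$. The element $u$ acts trivially on $Y$
and translates $\R$ by $\ell(u)$. Its centralizer preserves the splitting and
translates $\R$ through a homomorphism $s$ \cite[II.6.8]{BH}. Squares of
translation lengths add over the two factors, so
$\langle u,v\rangle=\ell(u)s(v)$.
\end{proof}

It is convenient to read the axioms topologically. Let $X$ be a path-connected
space with a pairing on $\pi_1(X)$. For a map $f:S^1\times S^1\to X$, let
$[f]$ be the pairing of the images of the two coordinate circles. By (P2) it
depends only on the free homotopy class of $f$. It changes sign when either
circle is reversed.

\begin{lem}\label{lem:boundary}
Let $Q$ be a compact, connected, oriented surface with oriented boundary
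circles $b_1,\dots,b_r$. For every map $f:S^1\times Q\to X$ we have
$\sum_i[f|_{S^1\times b_i}]=0$.
\end{lem}
\begin{proof}
Let $u$ be the image of the class of $S^1$. The image of $\pi_1(Q)$
centralizes $u$, so pairing with $u$ gives a homomorphism $H_1(Q)\to\R$. Its
value on $b_i$ is $[f|_{S^1\times b_i}]$, and $\sum_ib_i=0$ in $H_1(Q)$.
\end{proof}

\subsection{Computation on the two-string braid group}

In this subsection, up to Theorem~\ref{thm:null}, we take $\Sigma=\Sigma(2,1)$
and $X=P_2(\Sigma)$, and we fix a pairing on $\pi_1(X)=\P_2(\Sigma)$. Let $S$
be the complement of an open collar of $\partial\Sigma$, and let
$c=\partial S$ with its boundary orientation. Curves are smooth, simple,
closed and oriented. We attach two kinds of numbers to curves in $S$.

First, disjoint curves $a$ and $b$ give a torus $(s,r)\mapsto(a(s),b(r))$ in
$X$. We denote the number assigned to it by $L(a,b)$. Let $Q\subset S$ be a
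connected subsurface with oriented boundary circles $b_i$. If $Q$ is disjoint
from $a$, then Lemma~\ref{lem:boundary} and (P1) give
\begin{equation}\label{eq:link}
\sum_iL(a,b_i)=0\qquad\mbox{and}\qquad\sum_iL(b_i,a)=0 .
\end{equation}

Second, let $U$ be the unit tangent bundle of $S$ for some Riemannian metric.
For small $\epsilon>0$ the formula $e(x,v)=(x,\exp_x\epsilon v)$ defines a map
$e:U\to X$, whose homotopy class is independent of the choices. The class
$\theta$ of the positively oriented fiber is central in $\pi_1(U)$. Its image
$\tau=e_*\theta$ is the disc twist in which the second point circles the
first. Hence
$$\omega:H_1(U)\to\R,\qquad\omega(\xi)=\langle\tau,e_*\xi\rangle,$$
is a well-defined homomorphism, and $\omega(\theta)=\langle\tau,\tau\rangle$.
For a curve $a$, let $\vec a\in H_1(U)$ be the class of its lift by unit
tangent vectors. Reversing $a$ changes the sign of $\vec a$. For $Q$ as above,
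the Poincar\'e--Hopf theorem, applied to a vector field tangent to
$\partial Q$, gives
\begin{equation}\label{eq:hopf}
\sum_i\vec b_i=\chi(Q)\,\theta .
\end{equation}
So $\omega(\vec a)$ behaves like a winding number of $a$. The following
identity relates it to $L$ and is the key step.

\begin{lem}\label{lem:key}
If $a$ is a nonseparating curve in the interior of $S$, then
$\omega(\vec a)=L(a,c)$.
\end{lem}
\begin{proof}
Identify a closed neighborhood of $a$ in the interior of $S$ with
$A=\R/\Z\times[-1,1]$, preserving orientation, so that $a(s)=(s,0)$. We may
assume that the metric is the product metric on $A$. Put $a_\pm(s)=(s,\pm1)$,
so that $\partial A=a_--a_+$. Let $\delta$ be the counterclockwise circle of
radius $\epsilon$ about $(0,0)$, and let $Q$ be the pair of pants obtained by
removing from $A$ the open disc inside $\delta$. Then
$\partial Q=a_--a_+-\delta$. Rotating both points around the annulus defines
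$$f:S^1\times Q\to X,\qquad f(s,y)=\bigl(a(s),\,y+(s,0)\bigr).$$

On $S^1\times\delta$ the map $f$ is $e$ applied to the torus of unit vectors
along $a$. Its coordinate circles represent $\vec a$ and $\theta$, so
$[f|_{S^1\times\delta}]=\omega(\vec a)$.

On $S^1\times a_\pm$ the map is $(s,r)\mapsto(a(s),a_\pm(s+r))$. Let $x_\pm$
and $y_\pm$ be the commuting classes of the loops $s\mapsto(a(s),a_\pm(0))$
and $r\mapsto(a(0),a_\pm(r))$. The coordinate circles of $f$ represent
$x_\pm y_\pm$ and $y_\pm$. Hence
$$[f|_{S^1\times a_\pm}]=\langle x_\pm y_\pm,y_\pm\rangle
=L(a,a_\pm)+\langle y_\pm,y_\pm\rangle .$$

We claim that $y_+$ and $y_-$ are freely homotopic in $X$. Choose an interior
point $x_0$ outside $A$. Since $a_\pm$ is nonseparating, a path in its
complement joins $a(0)$ to $x_0$. Therefore $y_\pm$ is freely homotopic to
$r\mapsto(x_0,a_\pm(r))$, and these two loops are homotopic across $A$. Thus
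$\langle y_+,y_+\rangle=\langle y_-,y_-\rangle$ by (P2), and
Lemma~\ref{lem:boundary} yields
$$\omega(\vec a)=L(a,a_-)-L(a,a_+).$$
Finally, the closure of $S-A$ is connected, is disjoint from $a$, and has
oriented boundary $c-a_-+a_+$. By \eqref{eq:link}, the right side equals
$L(a,c)$.
\end{proof}

\begin{lem}\label{lem:tau}
The element $\tau$ is null.
\end{lem}
\begin{proof}
Since $S$ has genus two, it is the union of a pair of pants containing $c$ and
a genus one surface $Q$ with two boundary circles. Write $\partial Q=a-b$.
Both $a$ and $b$ are nonseparating in $S$. Since $Q$ is disjoint from $c$,
equation \eqref{eq:link} gives $L(a,c)=L(b,c)$. By Lemma~\ref{lem:key},
$\omega(\vec a)=\omega(\vec b)$. On the other hand
$\vec a-\vec b=\chi(Q)\theta=-2\theta$ by \eqref{eq:hopf}. Therefore
$\langle\tau,\tau\rangle=\omega(\theta)=0$.
\end{proof}

We pass to more strings by cabling.

\begin{thm}\label{thm:null}
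Let $\Sigma$ have genus at least two, with or without boundary, and let
$n\ge2$. If a nonzero power of $\beta\in\B_n(\Sigma)$ is a disc multitwist,
then $\beta$ is null for every pairing on $\B_n(\Sigma)$.
\end{thm}
\begin{proof}
For $2\le m\le n$, let $J_m=\Delta_m^2\Delta_{m-1}^{-2}$, where $\Delta_1=1$.
This is the classical braid in which the $m$th point circles the first $m-1$.
Choose a copy $\Sigma'$ of $\Sigma(2,1)$ in the interior of $\Sigma$, a nowhere
vanishing vector field on $\Sigma'$, and $n-m$ interior points of $\Sigma$
outside $\Sigma'$. Define a map $P_2(\Sigma')\to B_n(\Sigma)$ as follows.
Given $(x,y)$, replace $x$ by $m-1$ equally spaced points on a flow segment
starting at $x$, keep $y$, and add the $n-m$ fixed points. The length of the
segment is a continuous positive function of $(x,y)$, less than half the
distance from $x$ to $\{y\}\cup\partial\Sigma'$.

This map sends $\tau$ to a conjugate of $J_m$. Pulling back the pairing and
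applying Lemma~\ref{lem:tau}, we see that $J_m$ is null. The braids
$J_2,\dots,J_n$ commute, so $\Delta_m^2=J_2\cdots J_m$ is null. By (P2) all
disc twists are null. Hence so are disc multitwists and their roots.
\end{proof}

\subsection{Eigenvalues and the extension problem}

A matrix over a field is \emph{quasi-unipotent} if all its eigenvalues in an
algebraic closure are roots of unity. The next theorem is our main result. It
applies in particular to the powers of each $\sigma_i$.

\begin{thm}\label{thm:main}
Let $\Sigma$ be a compact, connected, oriented surface of genus at least two,
let $n\ge2$, and let $\G$ be a subgroup of finite index in $\B_n(\Sigma)$.
Suppose that a nonzero power of $\beta\in\G$ is a disc multitwist. Let $\rho$
be a representation of $\G$ on a finite-dimensional vector space over a skew
field $K$. Then every eigenvalue of $\rho(\beta)$ has finite order in
$K^*/[K^*,K^*]$. If $K$ is commutative, then $\rho(\beta)$ is quasi-unipotent.
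\end{thm}
\begin{proof}
The representation of $\B_n(\Sigma)$ induced from $\rho$ is finite-dimensional
and contains $\rho$ on restriction to $\G$. So we may assume that
$\G=\B_n(\Sigma)$. Suppose that an eigenvalue $\lambda$ of $\rho(\beta)$ has
infinite order in $K^*/[K^*,K^*]$. Since $\R$ is divisible, there is a
homomorphism $\nu:K^*\to\R$ with $\nu(\lambda)=1$. Pull back the pairing of
Lemma~\ref{lem:linear} along $\rho$. Then $\langle\beta,\beta\rangle\ge1$,
which contradicts Theorem~\ref{thm:null}. For the last assertion, apply this
over the algebraic closure of $K$.
\end{proof}

We can now solve the extension problem.

\begin{thm}\label{thm:extension}
Let $\Sigma$ have genus $g$ and nonempty boundary, and let $n\ge3$ and
$k\ge1$.
\begin{itemize}
\item[(1)] The representation $\Phi_k$ has a linear extension to
$\B_n(\Sigma)$ if and only if $g\le1$.
\item[(2)] Let $\F$ be a field and $q_0,t_0\in\F^*$, with $t_0=1$ if $k=1$.
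Then $\Phi_k(q_0,t_0)$ is a subquotient of the restriction of a
finite-dimensional representation of $\B_n(\Sigma)$ over $\F$ if and only if
$g\le1$ or both $q_0$ and $t_0$ are roots of unity. In that case it occurs as
a subrepresentation.
\item[(3)] If $g\ge2$ and $\Phi_k$ has an extension of finite dimension over a
skew field $K$, then some positive power of each of $q$ and $t$ is a product
of commutators in $K^*$.
\end{itemize}
\end{thm}
\begin{proof}
The existence statements in (1) and (2) are Theorem~\ref{thm:existence}.
Assume that $g\ge2$, and put $\lambda_m=q^{mk}t^{k(k-1)}$.

In (3), Lemma~\ref{lem:eigenvector} shows that $\lambda_2$ and $\lambda_3$ are
eigenvalues of $\Delta_2^2$ and $\Delta_3^2$. By Theorem~\ref{thm:main} they
have finite order modulo commutators. So do $q^k=\lambda_3\lambda_2^{-1}$ and
$t^{k(k-1)}$. This proves (3), since $t=1$ when $k=1$. An eigenvalue on a
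subquotient over a field is an eigenvalue on the whole space, so the same
computation proves the necessity in (2).

For (1), let $M$ be a linear extension over $R$. Invert the nonzero elements
of $\Z[G_D]$ to obtain a finitely generated module $M'$ over a commutative
ring $R'$. The vector $v$ of Lemma~\ref{lem:eigenvector} is not torsion over
$\Z[G_D]$, so it is nonzero in $M'$. Hence the endomorphism
$\Delta_2^2-\lambda_2$ of $M'$ is not injective. A surjective endomorphism of
a finitely generated module over a commutative ring is injective
\cite[Theorem~2.4]{Mat}, so this one has a nonzero cokernel. By Nakayama's
lemma the cokernel remains nonzero over some residue field $\F$ of $R'$. Then
$\lambda_2$ is an eigenvalue of $\Delta_2^2$ on the finite-dimensional
representation $M'\otimes_{R'}\F$ of $\B_n(\Sigma)$. But $\F$ contains the
field of fractions of $\Z[G_D]$, where $\lambda_2$ has infinite order. This
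contradicts Theorem~\ref{thm:main}.
\end{proof}

An and Ko \cite[Theorem~4.3]{AK} showed that, for $k\ge3$, their coefficient
group is the only one available within their construction. Part (3) is a
counterpart that assumes no construction. It implies that no valuation on $K$
with torsion-free abelian value group can detect $q$ or $t$.

\section{Consequences and optimality of the obstruction}

Throughout this section $\Sigma$ has genus at least two and $n\ge2$.

\subsection{Faithful representations}

For closed surfaces the following corollary can be obtained from the
centralizer arguments of \cite{Bri,But,KL}. The new case is that of surfaces
with boundary.

\begin{cor}\label{cor:nonlinear}
Let $\G$ be a subgroup of finite index in $\B_n(\Sigma)$.
\begin{itemize}
\item[(1)] $\G$ is not linear over any field of positive characteristic.
\item[(2)] $\G$ does not embed in a unitary group $U(d)$.
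\item[(3)] $\G$ has no proper action by semisimple isometries on a complete
CAT(0) space. In particular it is not a CAT(0) group.
\end{itemize}
\end{cor}
\begin{proof}
Choose $N\ge1$ so that $\beta=\sigma_1^{2N}$ lies in the normal core of $\G$.
This element has infinite order. A quasi-unipotent matrix has finite order if
it is unitary or if the characteristic is positive. So (1) and (2) follow from
Theorem~\ref{thm:main}.

Suppose that $\G$ acts by semisimple isometries on a complete CAT(0) space
$Y$. The induced action of $\B_n(\Sigma)$ is on a product of copies of $Y$
indexed by the cosets. Every element has a power that preserves each factor
and is semisimple on it, so the induced action is semisimple
\cite[II.6.7--II.6.9]{BH}. By Lemma~\ref{lem:cat0} and Theorem~\ref{thm:null},
$\beta$ has translation length zero on the product, and therefore on $Y$. So
$\beta$ fixes a point of $Y$ and the action is not proper. The last assertion
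holds because a proper cocompact action is semisimple \cite[II.6.10]{BH}.
\end{proof}

By contrast, Budney \cite{Bud} proved that every classical braid group embeds
in a unitary group. This difference rules out another approach to linearity,
namely a reduction to the classical case.

\begin{cor}
No subgroup of finite index in $\B_n(\Sigma)$ embeds in a classical braid
group. Every homomorphism from $\P_n(\Sigma)$ to a classical braid group
factors through the natural map $\P_n(\Sigma)\to\pi_1(\Sigma)^n$.
\end{cor}
\begin{proof}
The first assertion follows from Budney's theorem and
Corollary~\ref{cor:nonlinear}(2). For the second, Theorem~\ref{thm:main} and
Budney's theorem show that the image of a disc twist has finite order. It is
trivial because classical braid groups are torsion-free. By general position,
the kernel of the natural map is normally generated by meridians of the
diagonals in $\Sigma^n$, and these are disc twists.
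\end{proof}

The obstruction also applies to families other than $\Phi_k$. For example,
suppose that $q_0$ is not a root of unity and that a finite-dimensional
representation of $\B_n(\Sigma)$ over a field satisfies the Hecke relation
$(\sigma_1-1)(\sigma_1+q_0)=0$. Then $\sigma_1$ is diagonalizable and cannot
have the eigenvalue $-q_0$, so every $\sigma_i$ acts trivially. At roots of
unity, the dimension of an extension must grow with their order.

\begin{cor}
For every $d$ there is $N\ge1$ such that $\rho(\Delta_m^2)^N$ is unipotent for
all $\rho:\B_n(\Sigma)\to\GL(d,\C)$ and all $m$ with $2\le m\le n$. Hence, for
$n\ge3$ and fixed $k$, only finitely many $\Phi_k(q_0,t_0)$ occur as
subquotients of complex representations of $\B_n(\Sigma)$ of dimension $d$.
\end{cor}
\begin{proof}
The variety of representations has finitely many irreducible components. On
each of them the characteristic polynomial of $\rho(\Delta_m^2)$ takes
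countably many values by Theorem~\ref{thm:main}, and so is constant. Thus only
finitely many roots of unity occur as eigenvalues. The last assertion follows
from Lemma~\ref{lem:eigenvector} with $m=2,3$.
\end{proof}

\subsection{Quasi-unipotent braids}

Theorem~\ref{thm:existence} and Lemma~\ref{lem:eigenvector} show that the
hypothesis on the genus in Theorem~\ref{thm:main} cannot be weakened. We
finish by showing that the hypothesis on $\beta$ cannot be weakened either.

We use a theorem of Liu \cite[Theorem~1.1]{Liu}; see also Hadari \cite{Had}.
If the Nielsen--Thurston decomposition of a mapping class of a compact
oriented surface has a pseudo-Anosov piece, then some power of it has a lift
to a finite covering whose action on first homology has an eigenvalue of
modulus greater than one.

\begin{thm}\label{thm:classification}
Let $\Sigma$ have genus at least two and nonempty boundary. For
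$\beta\in\B_n(\Sigma)$ the following are equivalent.
\begin{itemize}
\item[(i)] A nonzero power of $\beta$ is a disc multitwist.
\item[(ii)] The image of $\beta$ is quasi-unipotent in every
finite-dimensional representation of $\B_n(\Sigma)$ over every field.
\item[(iii)] The image of $\beta$ is quasi-unipotent under every homomorphism
$\B_n(\Sigma)\to\GL(d,\Z)$, for every $d$.
\end{itemize}
\end{thm}
\begin{proof}
Theorem~\ref{thm:main} shows that (i) implies (ii), which clearly implies
(iii). Assume (iii). By inducing representations, we see that a power of
$\beta$ lying in a subgroup of finite index is quasi-unipotent in every
integral representation of that subgroup. We may replace $\beta$ by a power,
and so assume that it is pure.

The free group $\pi_1(\Sigma)$ embeds in a Schottky subgroup of
$\operatorname{SL}(2,\Z)$, in which no nontrivial element is quasi-unipotent.
Composing this embedding with the $n$ projections
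$\P_n(\Sigma)\to\pi_1(\Sigma)$ shows that every strand of $\beta$ is
null-homotopic in $\Sigma$.

Now regard $\B_n(\Sigma)$ as a subgroup of the mapping class group of the
punctured surface $\Sigma_n=\Sigma-\{z_1^0,\dots,z_n^0\}$ relative to
$\partial\Sigma$ \cite{Bir}. It acts on $\pi_1(\Sigma_n)$, based at a boundary
point. Suppose that $\beta$ has a pseudo-Anosov piece. Apply Liu's theorem
after replacing the punctures by boundary circles, and let
$\Pi\subset\pi_1(\Sigma_n)$ be the subgroup of finite index that corresponds
to the covering. A power of the lift fixes the base point. So a power of
$\beta$ preserves $\Pi$ and is not quasi-unipotent on $H_1(\Pi;\Z)$. The
stabilizer of $\Pi$ has finite index in $\B_n(\Sigma)$, and we have a
contradiction.

After passing to a power we can therefore write
$\beta=T_{c_1}^{e_1}\cdots T_{c_s}^{e_s}$ as a product of Dehn twists with
nonzero exponents. Here the curves $c_j$ are disjoint and pairwise nonisotopic
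in $\Sigma_n$, they may be parallel to $\partial\Sigma$, and none bounds a
disc with fewer than two punctures. It remains to show that each $c_j$ bounds
a disc in $\Sigma$.

Suppose that one does not. The curves of the collection that are isotopic to
it in $\Sigma$ lie side by side in an annulus, and we number them
$c_1,\dots,c_r$ in this order. If $r\ge2$, choose a puncture between $c_1$ and
$c_2$. If $r=1$, choose any puncture. Now forget all the other punctures. In
the resulting surface, $c_1$ bounds neither a disc nor a once-punctured disc,
and it is not isotopic to any other $c_j$. Twists along disjoint, pairwise
nonisotopic curves of this kind freely generate an abelian group
\cite[Lemma~3.17]{FM}, so the image of $\beta$ is nontrivial. But this image
pushes the chosen puncture along its strand, which is null-homotopic. This
contradiction proves (i).
\end{proof}

\end{document}
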